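\documentclass[11pt]{article}
\usepackage[margin=.85in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{natbib}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\err}{\mathrm{err}}
\newcommand{\se}{\mathrm{se}_n}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\negl}{\mathrm{negl}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\lo}{\underline{\psi}_n}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\es}{\mathsf{e}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\title{Optimal coverage accuracy of the bootstrap for\\ estimators based on machine learning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The bootstrap is valued because its confidence intervals can have smaller coverage error than those based on a normal approximation. For estimators that depend on nuisance functions fitted by machine learning, the bootstrap is known to be consistent, but the accuracy that it or any other method can attain has been unknown. We determine this accuracy for the G-computed mean. Suppose the outcome regression and the inverse propensity score have H\"older smoothness $s_1$ and $s_2$ in $d$ dimensions, with $s_1+s_2>d/2$. Up to logarithmic factors, the optimal coverage error is $n^{1/2-(s_1+s_2)/d}$ for one-sided bounds and the square of this for efficient two-sided intervals. Second-order accuracy is possible if and only if $s_1+s_2>d$. If only error bounds $r_1$ and $r_2$ for the nuisance fits are known, the optimal errors are $n^{1/2}r_1r_2$ and $nr_1^2r_2^2$. The upper bounds follow from a general construction that solves the bootstrap bias-correction equation in closed form and leaves a coverage error governed by bias alone. We also show that an interval calibrated conditionally on fixed nuisance estimates cannot be second-order accurate at any finite smoothness, whichever learner is used.
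\end{abstract}

\section{Introduction}

Many parameters can only be estimated after one or more unknown functions have been fitted. Treatment effects, which involve an outcome regression and a propensity score, are the standard example. When these nuisance functions are fitted by machine learning, one-step and related estimators remain asymptotically linear if the product of the nuisance errors is $o(n^{-1/2})$ \citep{dml}. Confidence intervals may then be based on a normal approximation or on the bootstrap. The classical reason to prefer the bootstrap is higher-order accuracy. In smooth finite-dimensional problems, Wald intervals have coverage errors of order $n^{-1/2}$ (one-sided) and $n^{-1}$ (two-sided), and suitable bootstrap intervals improve on both \citep{hall}.

With machine learning, the general theory of the bootstrap is a theory of consistency. \citet{tw} proved consistency for a wide range of estimator constructions, resampling distributions and interval types, and \citet{linhan} proved it for cross-fitted estimators. \citet{tw} closed by asking for rates of convergence, and they expected the handling of the nuisance estimator during resampling to matter for accuracy. The available rates concern particular procedures. \citet{cns} and \citet{qiu} gave Berry--Esseen bounds for debiased estimators and their Wald intervals. \citet{nr} and \citet{cfjm} derived Edgeworth expansions for kernel-based average derivatives, and the former also studied the bootstrap. Optimal coverage error has been studied for means \citep{halljing} and within a class of local polynomial intervals \citep{ccf}. To our knowledge, the best coverage error attainable by any procedure has not been determined for a root-$n$ estimable parameter with infinite-dimensional nuisance functions.

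This article determines that error for the G-computed mean. Its contributions are as follows.
\begin{enumerate}[(1)]
\item Under H\"older smoothness $s_1,s_2$, the optimal error is $n^{1/2-(s_1+s_2)/d}$ for one-sided bounds and its square for efficient two-sided intervals, up to logarithms (Theorem~\ref{thm:holder}). Second-order accuracy therefore requires exactly twice the smoothness needed for root-$n$ estimation.
\item When the nuisance fits are black boxes with error bounds $r_1,r_2$, the optimal errors are $n^{1/2}r_1r_2$ and its square (Theorem~\ref{thm:black}). If $r_1r_2\ge 1/n$, no bootstrap improves on the order of the one-sided Wald bound.
\item The upper bounds come from a bootstrap construction that applies to any sufficiently concentrated estimator of any parameter (Theorem~\ref{thm:general}). Its coverage error is controlled by the bias of the estimator, up to a term smaller than every power of $n$. No Donsker condition, Cram\'er condition or Edgeworth expansion is used.
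\item An interval calibrated conditionally on fixed nuisance estimates has coverage error at least of order $n^{-2s/(2s+d)}$, where $s=\max(s_1,s_2)$, for every choice of learner (Theorem~\ref{thm:fixed}).
\end{enumerate}

Several ingredients are borrowed. The equation we solve is the one that the iterated bootstrap solves approximately \citep{hallmartin}. Its solution uses the Poisson estimator of an exponential \citep[see][]{beskos}. Turning a signed kernel into a randomization follows \citet{lbp}, who transform between specified parametric families, whereas here the law of the data is unknown. The estimator in Section~\ref{sec:onestep} is a sequential version of the empirical higher-order influence function estimator of \citet{liu}, with the double sample splitting of \citet{neweyrobins}, and the order of its bias is not new. Our lower bounds use mixtures of bumps as in \citet{bm} and \citet{robins09}, but at a scale where the change in the parameter is far below its standard error. The black-box model is due to \citet{bkw} and was studied for treatment effects by \citet{js}.

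Section~\ref{sec:framework} describes the setting and the bootstrap procedure. Section~\ref{sec:general} gives the general result, and Section~\ref{sec:onestep} verifies its conditions for doubly robust functionals. Section~\ref{sec:applications} derives the optimal rates, and Section~\ref{sec:conclusion} discusses limitations. All proofs are in the Supplementary Material.

\section{Estimation and bootstrap framework}\label{sec:framework}

\subsection{Statistical setup}

Let $X_1,\dots,X_n$ be IID from a distribution $P$ in a model $\M$, which may depend on $n$, and let $\PP_n$ be their empirical distribution. The target is a real parameter $\psi_P$ with influence function $\phi_P$, and $\sigma_P^2:=P\phi_P^2$. All maps are measurable, and procedures may be randomized. We write $\varphi$, $\Phi$ and $z_p$ for the standard normal density, distribution function and $p$th quantile, and we set $\ell:=\log n$.

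Order symbols and the positive constants $c,C$ are uniform over $\M$, and asymptotic statements are made for $n$ large enough. A quantity is \emph{negligible}, written $\negl$, if it is $O(n^{-q})$ for every $q$. An event has \emph{overwhelming probability} if its complement has negligible probability.

Fix $\alpha\in(0,1)$. The \emph{coverage errors} of a lower confidence bound $\lo$ and of an interval $I_n$ are
\[
\err(\lo):=\sup_{P\in\M}\big|P(\lo\le\psi_P)-(1-\alpha)\big|,\qquad
\err(I_n):=\sup_{P\in\M}\big|P(\psi_P\in I_n)-(1-\alpha)\big|.
\]
We call $\lo$ \emph{second-order accurate} if $\err(\lo)=o(n^{-1/2})$, and we use the same term for $I_n$ if $\err(I_n)=o(n^{-1})$.

Some restriction on length is needed, since reporting the real line with probability $1-\alpha$ and the empty set otherwise has no coverage error. We call $\lo$ a \emph{root-$n$ bound} if $\lo-\psi_P=O_P(n^{-1/2})$. We call $I_n$ \emph{efficient} if its endpoints are
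\[
\psi_P+\PP_n\phi_P\pm z_{1-\alpha/2}\,\sigma_Pn^{-1/2}+o_P(n^{-1/2}).
\]
In our applications $\phi_P$ is the nonparametric efficient influence function. Equal-tailed Wald and bootstrap intervals have this form whenever the usual first-order theory holds uniformly.

\subsection{Estimator framework}

Let $\hat\psi_b$ be an estimator computed from $b$ observations, where $b=b_n$. The notation covers the entire computation, including any training and tuning of nuisance estimators on those observations. Thus $\hat\psi_b$ may be a one-step, plug-in or estimating equations-based estimator. Its bias is
\[
\beta_P:=E_P\hat\psi_b-\psi_P .
\]
In the decomposition of \citet{tw}, this is the expected sum of the empirical process term and the remainder.

\subsection{Bootstrap framework}\label{sec:boot}

We first explain the idea. Let $a_1,a_2,\dots$ be IID, let $N$ be an independent Poisson variable with mean $M$, and put $S:=\sum_{j\le N}a_j$ and $\vartheta:=ES$. We would like to generate from the data a variable whose law is exactly $N(\vartheta,1)$. For this we need an unbiased estimator of the density $\varphi(x-\vartheta)$.

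The plug-in estimator $\varphi(x-S)$ is biased. Bootstrap bias correction seeks a function $K$ of the data whose bootstrap expectation equals the plug-in estimator. For the Poisson bootstrap, which repeats each $a_j$ an independent Poisson$(1)$ number of times, this equation has the solution
\begin{equation}\label{eq:K}
K(x):=\prod_{j\le N}\Big(1-a_j\frac{d}{dx}\Big)\varphi(x)=\varphi(x)\sum_{r=0}^N\es_r(a_1,\dots,a_N)\,\mathrm{He}_r(x).
\end{equation}
Here $\es_r$ is the $r$th elementary symmetric polynomial and $\mathrm{He}_r$ is the $r$th Hermite polynomial. To see this, note that $\int e^{wx}K(x)\,dx=e^{w^2/2}\prod_j(1+wa_j)$, and that the Poisson bootstrap expectation of the product is $e^{wS}$. The same calculation shows that $EK(x)=\varphi(x-\vartheta)$.

The function $K$ integrates to one but takes negative values. We will show that its negative part is extremely small when the $a_j$ are small and $\Var(S)<1$. We call sampling from the normalized positive part $K_+/\int K_+$ the \emph{inverted bootstrap}.

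We apply this to estimates computed on disjoint batches. The inputs are the batch size $b$ and a clipping level $L=L_n\ge1$. Put $m:=\lfloor n/b\rfloor$, $m_0:=\lfloor m/\ell\rfloor$ and $M:=m-3m_0$.
\begin{enumerate}[1.]
\item Compute $\hat\psi_b$ on $m$ disjoint batches, giving $\psi^{(1)},\dots,\psi^{(m)}$. Let $\psi^\circ$ be the mean of the first $m_0$ values.
\item For $j>m_0$, let $D_j$ be $b^{1/2}(\psi^{(j)}-\psi^\circ)$ clipped to $[-2L,2L]$. Let $\hat v$ be the mean of $D_j^2$ over $m_0<j\le2m_0$, and set $\tau^2:=(1+1/\ell)(\hat v+1/\ell)$.
\item Draw $N$ from the Poisson distribution with mean $M$, and replace it by $M+m_0$ if it is larger. Set $a_j:=D_{2m_0+j}/(\tau M^{1/2})$ for $j\le N$.
\item Draw $\zeta$ from the density $K_+/\int K_+$. Set $\se:=\tau/(Mb)^{1/2}$ and $\psi_n^\dagger:=\psi^\circ+\se\,\zeta$.
\end{enumerate}
The resulting confidence bound and interval are
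\[
\lo^\dagger:=\psi_n^\dagger-z_{1-\alpha}\,\se,\qquad
I_n^\dagger:=\big[\psi_n^\dagger-z_{1-\alpha/2}\,\se,\ \psi_n^\dagger+z_{1-\alpha/2}\,\se\big].
\]
The estimator is run once per batch. Formula~\eqref{eq:K} replaces all further resampling.

\section{General results}\label{sec:general}

We use the following conditions.
\begin{description}[leftmargin=1.6cm,style=multiline,labelindent=.4cm]
\item[(A1)] With overwhelming probability, $b^{1/2}|\hat\psi_b-\psi_P|\le L$. In addition, $|\hat\psi_b-\psi_P|\le n^C$ always, and $b\Var(\hat\psi_b)\ge c$.
\item[(A2)] The batch size satisfies $n/b\ge L^4\ell^{18}$.
\item[(A3)] It holds that $bE(\hat\psi_b-\psi_P-\PP_b\phi_P)^2\to0$, $n^{1/2}\beta_P\to0$ and $\sigma_P\le C$.
\end{description}

\begin{thm}\label{thm:general}
Suppose (A1) and (A2) hold. Then $c\le n^{1/2}\se\le CL$ with overwhelming probability. The joint law of $\big((\psi_n^\dagger-\psi_P)/\se,\ \se\big)$ is within negligible total variation distance of the law of $(G+\beta_P/\se,\ \se)$, where $G$ is standard normal and independent of $\se$. Consequently, with $\bar\beta:=\sup_{P\in\M}|\beta_P|$,
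\[
\err(\lo^\dagger)\le Cn^{1/2}\bar\beta+\negl,\qquad \err(I_n^\dagger)\le Cn\bar\beta^2+\negl .
\]
If (A3) also holds, then $\psi_n^\dagger=\psi_P+\PP_n\phi_P+o_P(n^{-1/2})$ and $n^{1/2}\se=\sigma_P+o_P(1)$. In particular, $\lo^\dagger$ is a root-$n$ bound and $I_n^\dagger$ is efficient.
\end{thm}

Theorem~\ref{thm:general} removes every source of coverage error other than bias. Skewness, discreteness, estimation of the variance and the random part of the remainder contribute only negligible terms. The coverage bounds do not even require asymptotic linearity.

Condition (A1) is a tail bound, and in our applications $L$ is a power of $\log n$. Condition (A2) then allows batches that are smaller than the full sample by only a logarithmic factor. Condition (A3) is used only to show that batching and randomization cost nothing to first order.

The theorem rests on the following finite-sample result.

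\begin{lemma}\label{lem:gauss}
There are absolute constants $c_0,C_0>0$ with the following property. Let $a_1,a_2,\dots$ be IID with $|a_j|\le\eps$, and let $N$ be independent and Poisson with mean $M$. Put $S:=\sum_{j\le N}a_j$, $\vartheta:=MEa_1$ and $v:=MEa_1^2$. Given these variables, let $\zeta$ have density $K_+/\int K_+$. Suppose that $v\le1-2g$ and $\eps\le c_0g^5R^{-3}$ for some $g\in(0,1/4]$ and $R\ge1$. Then, with $\Xi:=C_0g^{-1/2}e^{-R^2/4}$,
\[
\TV\big(\mathrm{law}(\zeta),N(\vartheta,1)\big)\le\Xi,\qquad P(|\zeta-S|>t)\le3(1-v)/t^2+\Xi\quad\text{for all }t>0 .
\]
\end{lemma}

\section{Remainder calculations for a one-step estimator}\label{sec:onestep}

By Theorem~\ref{thm:general}, it remains to find a concentrated estimator with very small bias. We do this for the doubly robust functionals of \citet{robins08}.

Let $X$ contain a covariate $Z\in[0,1]^d$, and let $A\in[0,1]$ and $U,V,W\in[-1,1]$ be known functions of $X$. Define
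\[
\pi(z):=E(A\mid Z=z),\qquad \mu(z):=\frac{E(U\mid Z=z)}{\pi(z)},\qquad \omega(z):=\frac{E(V\mid Z=z)}{\pi(z)},
\]
and $\psi_P:=E\{W+A\mu(Z)\omega(Z)\}$. For functions $f_1,f_2$ of $z$, put
\[
\langle f_1,f_2\rangle:=E\{Af_1(Z)f_2(Z)\},\qquad H(f_1,f_2):=W+Vf_1(Z)+Uf_2(Z)-Af_1(Z)f_2(Z),
\]
and let $\|\cdot\|$ be the norm of this inner product. The influence function is $\phi_P=H(\mu,\omega)-\psi_P$, and
\begin{equation}\label{eq:dr}
EH(f_1,f_2)=\psi_P-\langle f_1-\mu,\ f_2-\omega\rangle .
\end{equation}
Fix $\kappa\in(0,1/4]$. Let $\M_0$ consist of the distributions for which $Z$ has a density with values in $[\kappa,1/\kappa]$, $\pi\ge\kappa$ and $\sigma_P^2\ge\kappa$. No smoothness of the density is assumed.

The estimator starts from functions $\tilde\mu,\tilde\omega$ bounded by $1/\kappa$. These may be arbitrary machine learning fits from independent data, on which we condition, or they may be zero. We set
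\begin{equation}\label{eq:tuning}
L:=\ell^8,\quad b:=\lfloor n/\ell^{50}\rfloor,\quad b_0:=\lfloor b/\ell\rfloor,\quad \gamma:=\ell^2/b_0,\quad k:=\big\lfloor(b_0/\ell^{18})^{1/d}\big\rfloor^d .
\end{equation}
Divide $[0,1]^d$ into $k$ equal cubes, and consider the functions that are polynomials of a fixed degree $p$ on each cube. Let $\be(z)$ be the vector of basis functions obtained by rescaling a Lebesgue-orthonormal polynomial basis to each cube. Let $\Pi$ be the projection onto their span with respect to $\langle\cdot,\cdot\rangle$.

Within a batch, make one pass of stochastic gradient descent through the first $b_0$ observations:
\[
\mu^{(0)}:=\tilde\mu,\qquad \mu^{(t)}:=\mu^{(t-1)}+\gamma\big\{U_t-A_t\mu^{(t-1)}(Z_t)\big\}\,\be(Z_t)^\top\be,\qquad \hat\mu:=\mu^{(b_0)} .
\]
Obtain $\hat\omega$ in the same way from the next $b_0$ observations, with $\tilde\omega$ and $V$ in place of $\tilde\mu$ and $U$. Let $\hat\psi_b$ be the mean of $H(\hat\mu,\hat\omega)$ over the remaining $b-2b_0$ observations.

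\begin{prop}\label{prop:sgd}
Let $\M\subseteq\M_0$, and put $\rho_1:=\|(I-\Pi)(\mu-\tilde\mu)\|$ and $\rho_2:=\|(I-\Pi)(\omega-\tilde\omega)\|$. If $\rho_1+\rho_2\to0$ and $n^{1/2}\rho_1\rho_2\to0$ uniformly over $\M$, then (A1)--(A3) hold and
\[
|\beta_P|\le\rho_1\rho_2+\negl .
\]
\end{prop}

The bias involves only the parts of the initial errors that lie outside a space of dimension nearly $n$. Gradient descent is used because the mean of its iterates follows an exact linear recursion. A least squares fit would carry an additional bias from inverting a random Gram matrix.

\section{Applications of the general theory}\label{sec:applications}

We now consider the G-computed mean. The observation is $X=(Z,A,AY)$, with treatment $A\in\{0,1\}$ and outcome $Y\in[0,1]$. Taking $U=AY$, $V=1$ and $W=0$ gives
\[
\mu(z)=E(Y\mid A=1,Z=z),\qquad \omega=1/\pi,\qquad \psi_P=E\mu(Z).
\]
The upper bounds below hold, with the same proofs, for every functional in Section~\ref{sec:onestep}.

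\subsection{Smooth nuisance functions}

Fix $C_H\ge3$. We call a function $s$-smooth if its partial derivatives of order at most $\lceil s\rceil-1$ are bounded by $C_H$, and those of order $\lceil s\rceil-1$ are H\"older continuous with exponent $s-\lceil s\rceil+1$ and constant $C_H$. Let $\M(s_1,s_2)$ consist of the $P\in\M_0$ for which $\mu$ is $s_1$-smooth and $\omega$ is $s_2$-smooth. Root-$n$ estimation is impossible when $s_1+s_2<d/2$ \citep{robins09}, and efficient estimation is possible when $s_1+s_2>d/2$ \citep{liu}. The next theorem is our main result.

\begin{thm}\label{thm:holder}
Let $\M=\M(s_1,s_2)$ with $s_1,s_2>0$ and $s_1+s_2>d/2$. Put
\[
\delta_n:=n^{1/2-(s_1+s_2)/d},\qquad \Lambda_n:=(\log n)^{69(s_1+s_2)/d}.
\]
\begin{enumerate}[(a)]
\item Apply the inverted bootstrap to the estimator of Section~\ref{sec:onestep}, with $p\ge\max(s_1,s_2)$ and $\tilde\mu=\tilde\omega=0$. Then $\lo^\dagger$ is a root-$n$ bound, $I_n^\dagger$ is efficient, and
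\[
\err(\lo^\dagger)\le C\Lambda_n\delta_n,\qquad \err(I_n^\dagger)\le C\Lambda_n^2\delta_n^2 .
\]
\item Every root-$n$ bound $\lo$ and every efficient interval $I_n$ satisfy
\[
\liminf_{n\to\infty}\err(\lo)/\delta_n>0,\qquad \liminf_{n\to\infty}\err(I_n)/\delta_n^2>0 .
\]
This remains true if $Z$ is known to be uniformly distributed.
\end{enumerate}
\end{thm}

The procedure in (a) does not depend on $s_1$ or $s_2$, so it attains the optimal exponent simultaneously for all smoothness levels up to $p$. Part (a) also holds for any initial fits that are $s_1$-smooth and $s_2$-smooth. Part (b) applies to every method, and hence to empirical, smooth and iterated bootstraps, with or without refitting. Comparing $\delta_n$ with $n^{-1/2}$ gives a sharp threshold.

\begin{cor}
In the setting of Theorem~\ref{thm:holder}, a second-order accurate root-$n$ bound exists if and only if $s_1+s_2>d$. The same condition is necessary and sufficient for the existence of a second-order accurate efficient interval.
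\end{cor}

When $s_1=s_2=s$, the threshold is $s>d/2$, the usual condition for a H\"older ball to be a Donsker class. First-order inference needs only $s>d/4$. The Donsker threshold thus returns as the exact requirement for second-order accuracy. Above it, accuracy keeps improving: a one-sided error of order $n^{-1}$ is attainable for $s>3d/4$, and every polynomial order is attainable at some finite smoothness.

\subsection{Black-box nuisance estimators}

Often nothing is assumed about the learners except their rates. Following \citet{bkw}, we treat the fits as given and define
\[
\M_B:=\{P\in\M_0:\ \|\mu-\tilde\mu\|\le r_1,\ \|\omega-\tilde\omega\|\le r_2\}.
\]

\begin{thm}\label{thm:black}
Let $\M=\M_B$, and suppose that $r_1\to0$, $r_2\to0$ and $\delta_n:=n^{1/2}r_1r_2\to0$.
\begin{enumerate}[(a)]
\item For any fits, the inverted bootstrap applied to the estimator of Section~\ref{sec:onestep} gives a root-$n$ bound and an efficient interval, with $\err(\lo^\dagger)\le C\delta_n+\negl$ and $\err(I_n^\dagger)\le C\delta_n^2+\negl$.
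\item Let $\tilde\mu=1/2$, $\tilde\omega=2$, $r_2>0$ and $n^{1/2}r_1\to\infty$. Then every root-$n$ bound satisfies $\liminf\err(\lo)/\delta_n>0$, and every efficient interval satisfies $\liminf\err(I_n)/\delta_n^2>0$.
\item For any fits, the Wald lower bound based on $\PP_nH(\tilde\mu,\tilde\omega)$ and the sample variance has coverage error at most $C(\delta_n+n^{-1/2})$.
\end{enumerate}
\end{thm}

If $r_1r_2\ge1/n$, which holds whenever neither rate is faster than parametric, then (b) and (c) show that the one-sided Wald bound already has the optimal order in the worst case over fits. Rate guarantees for the learners are therefore not enough for any bootstrap to provide a refinement.

The situation is different when the propensity score is known, as in a randomized trial. Then $r_2=0$, and the coverage error in (a) is negligible. In this case one can also apply Theorem~\ref{thm:general} directly, with $b=1$ and $\hat\psi_1=H(\tilde\mu,\omega)$. The coverage error is then negligible for every bounded outcome fit, consistent or not, as long as the variance of this score is bounded away from zero.

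\subsection{Holding the nuisance estimators fixed}

A common way to save computation is to resample only the estimated influence function values. This is consistent \citep{tw,linhan}. We now show that it limits accuracy.

Let bounded functions $\hat\mu,\hat\omega$ be computed by any algorithm from a training subsample $\mathcal T$, and let $\theta_n$ be the conditional mean of $H(\hat\mu,\hat\omega)$ at a new observation. A bootstrap that holds the fits fixed and resamples the remaining observations is calibrated for $\theta_n$. We express this by the following condition on an interval $I_n$.
\begin{description}[leftmargin=1.6cm,style=multiline,labelindent=.4cm]
\item[(B1)] There are constants $c_1,C_1>0$ such that, for all $P\in\M$, all $\mathcal T$ and all real $x$,
\[
P(\theta_n+xn^{-1/2}\in I_n\mid\mathcal T)\le1-\alpha-c_1\min(x^2,1)+C_1/n .
\]
\end{description}
At $x=0$, this says that $I_n$ does not overcover $\theta_n$ by more than $O(1/n)$. For other $x$, it says that coverage falls in the usual way as one moves away from $\theta_n$. This is the behavior described by two-term Edgeworth expansions for Wald and percentile $t$-intervals, when those expansions are valid. By Theorem~\ref{thm:general} with $b=1$, (B1) holds for the inverted bootstrap applied to the fixed scores, provided that a fixed fraction of the sample is left for evaluation and the scores are uniformly bounded with conditional variance bounded away from zero.

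\begin{thm}\label{thm:fixed}
Let $\M=\M(s_1,s_2)$ and $s:=\max(s_1,s_2)$. For every choice of learners, an interval satisfying (B1) has
\[
\inf_{P\in\M}P(\psi_P\in I_n)\le1-\alpha-c\,n^{-2s/(2s+d)} .
\]
\end{thm}

Such an interval is never second-order accurate, even if the learners are undersmoothed or trained on separate samples. When $s_1=s_2>d/\sqrt8$, its error exceeds that of $I_n^\dagger$ by a power of $n$. The procedure of Theorem~\ref{thm:holder} escapes this bound because it refits the nuisance functions in every batch.

\section{Conclusion}\label{sec:conclusion}

We have found the optimal order of coverage error for the G-computed mean, both under smoothness and with black-box learners. In each case it is determined by a bias that no root-$n$ procedure can avoid, and a bootstrap can remove all other sources of error.

Several limitations remain. We have not tried to reduce the powers of $\log n$, and the tuning in~\eqref{eq:tuning} serves only to prove attainability. It is not a recommendation for realistic sample sizes. The procedure is randomized, although under (A3) this changes its endpoints by only $o_P(n^{-1/2})$. Coverage error counts overcoverage as well as undercoverage, so Theorems~\ref{thm:holder}(b) and~\ref{thm:black}(b) do not rule out conservative intervals, such as those studied for bounded means by \citet{ming}. Finally, we have not determined the exact rate of the ordinary empirical or smooth bootstrap with refitting. Theorem~\ref{thm:holder} gives the benchmark against which those rates can be measured.

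\clearpage
\appendix
\begin{center}{\bfseries\Large Supplementary Material}\end{center}

\section{Proof of results in Section~\ref{sec:general}}

\begin{proof}[\bfseries Proof of Lemma~\ref{lem:gauss}]
For $w=y+iu$ with $y,u$ real, integration by parts gives
\[
\hat K(w):=\int e^{wx}K(x)\,dx=e^{w^2/2}\prod_{j\le N}(1+wa_j),\qquad\text{so}\qquad K(x)=\frac1{2\pi}\int e^{-wx}\hat K(w)\,du
\]
for every $y$. In particular, $\int K=1$.

\emph{Step 1: the mean and size of $K$.} We use the identity $E\prod_{j\le N}\{1+f(a_j)\}=\exp\{MEf(a_1)\}$. Since $|1+wa|^2=1+2ya+|w|^2a^2$, it gives
\[
E\hat K(w)=e^{w^2/2+w\vartheta},\qquad
E|\hat K(w)|^2=e^{y^2-u^2+2y\vartheta+|w|^2v}\le e^{2y\vartheta+2y^2-2gu^2}.
\]
Plancherel's theorem with $y=\pm1$ yields $E\int e^{2|x-\vartheta|}K(x)^2dx\le Cg^{-1/2}$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:L1}
E\Big(\int|K|\Big)^2\le Cg^{-1/2}.
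\end{equation}
Fubini's theorem now shows that $EK$ has the Fourier transform of $N(\vartheta,1)$. Hence $EK(x)=\varphi(x-\vartheta)$ almost everywhere.

\emph{Step 2: a good event.} Put $S_2:=\sum_{j\le N}a_j^2$ and $\mathcal E:=\{|S_2-v|\le g\}$. For $|t|\eps^2\le1$,
\[
\log Ee^{t(S_2-v)}=ME(e^{ta_1^2}-1-ta_1^2)\le t^2MEa_1^4\le t^2\eps^2 .
\]
Taking $t=\pm g/(2\eps^2)$ gives $P(\mathcal E^c)\le2e^{-g^2/(4\eps^2)}\le2e^{-R^2}$. On $\mathcal E$ we have $\Gamma:=1-S_2\in[g,1]$. The inequality $1+x\le e^x$ then gives
\begin{equation}\label{eq:path}
|e^{-wx}\hat K(w)|\le\exp\{-y(x-S)+y^2-\Gamma u^2/2\}.
\end{equation}
With $y=(x-S)/2$, inversion yields $|K(x)|\le(2\pi\Gamma)^{-1/2}e^{-(x-S)^2/4}$. Thus, on $\mathcal E$,
\begin{equation}\label{eq:tail}
\int_{|x-S|>R}|K(x)|\,dx\le Cg^{-1/2}e^{-R^2/4}.
\end{equation}

\emph{Step 3: positivity near $S$.} Work on $\mathcal E$ and let $|x-S|\le R$. Take $y=(x-S)/\Gamma$ and $u_0:=4Rg^{-3/2}$, so that $|y|\le R/g\le u_0$.

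If $|u|\le u_0$, then $|wa_j|\le2u_0\eps\le8c_0$ and $\sum_j|wa_j|^3\le8u_0^3\eps\le512c_0$. Expanding $\log(1+wa_j)$ to second order gives
\[
e^{-wx}\hat K(w)=e^{-w(x-S)+\Gamma w^2/2}\{1+O(c_0)\}=e^{-\Gamma y^2/2-\Gamma u^2/2}\{1+O(c_0)\}.
\]
If $|u|>u_0$, then $y^2\le gu_0^2/16\le\Gamma u^2/16$. So \eqref{eq:path} bounds the integrand by $e^{-\Gamma y^2/2-\Gamma u^2/4}$. Since $\Gamma u_0^2\ge256$,
\[
\int_{|u|>u_0}e^{-\Gamma u^2/4}du\le e^{-32}\int e^{-\Gamma u^2/8}du=2e^{-32}(2\pi/\Gamma)^{1/2}.
\]
For $c_0$ small enough, it follows that
\begin{equation}\label{eq:pos}
\frac12\le\frac{K(x)}{(2\pi\Gamma)^{-1/2}e^{-(x-S)^2/(2\Gamma)}}\le\frac32 .
\end{equation}

\emph{Step 4: conclusion.} Let $K_-$ be the negative part of $K$. On $\mathcal E$ we bound $\int K_-$ by \eqref{eq:tail} and \eqref{eq:pos}. On $\mathcal E^c$ we use \eqref{eq:L1} and the Cauchy--Schwarz inequality. This gives $E\int K_-\le Cg^{-1/2}e^{-R^2/4}$.

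Since $\int K_+=1+\int K_-$, the $L_1$ distance between $K_+/\int K_+$ and $K$ is $2\int K_-$. Taking expectations and using Step 1 proves the total variation bound.

Finally, $K_+/\int K_+\le K_+$, and $\Gamma\le1-v+g\le3(1-v)/2$ on $\mathcal E$. The second claim follows from \eqref{eq:tail}, \eqref{eq:pos}, Chebyshev's inequality and the bound on $P(\mathcal E^c)$.
\end{proof}

\begin{proof}[\bfseries Proof of Theorem~\ref{thm:general}]
By (A2), $m\ge L^4\ell^{18}/2$. The probability that the Poisson variable exceeds $M+m_0$ is at most $e^{-cm/\ell^2}$. We may therefore ignore the truncation in Step 3 of the procedure and work with an infinite sequence of batches.

By (A1), the event $b^{1/2}|\psi^\circ-\psi_P|\le L$ has overwhelming probability. On this event, clipping changes $D_j$ with negligible conditional probability, and the unclipped variable is polynomially bounded. Hence
\begin{align*}
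E(D_j\mid\psi^\circ)&=b^{1/2}(\psi_P+\beta_P-\psi^\circ)+\negl,\\
v_0:=E(D_j^2\mid\psi^\circ)&=b\Var(\hat\psi_b)+b(\psi_P+\beta_P-\psi^\circ)^2+\negl\ \ge\ c .
\end{align*}
By Hoeffding's inequality, $P(|\hat v-v_0|>1/\ell)\le2\exp\{-m_0/(8L^4\ell^2)\}$, which is negligible. So with overwhelming probability,
\begin{equation}\label{eq:tau}
(1+1/\ell)v_0\le\tau^2\le(1+1/\ell)(v_0+2/\ell).
\end{equation}
Since $c\le v_0\le4L^2$ and $Mb/n\to1$, this gives the bounds on $n^{1/2}\se$.

Condition on values of the first $2m_0$ batches for which these events hold. The $a_j$ are then IID, with
\[
|a_j|\le\frac{2L}{\tau M^{1/2}}\le C\ell^{-9},\qquad v=\frac{v_0}{\tau^2}\le1-\frac1{2\ell},\qquad \vartheta=\frac{\psi_P+\beta_P-\psi^\circ}{\se}+\negl .
\]
Lemma~\ref{lem:gauss} applies with $g=1/(4\ell)$ and $R=\ell$, and $\Xi$ is negligible. Since $(\psi_n^\dagger-\psi_P)/\se=\zeta+(\psi^\circ-\psi_P)/\se$, the conditional law of this ratio is within negligible distance of $N(\beta_P/\se,1)$. This proves the total variation statement.

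The coverage bounds follow from $|\beta_P|/\se\le Cn^{1/2}\bar\beta$ and the inequalities
\[
|\Phi(z-\Delta)-\Phi(z)|\le|\Delta|,\qquad |\Phi(z-\Delta)-\Phi(-z-\Delta)-\{2\Phi(z)-1\}|\le\Delta^2 .
\]
The second holds because the difference is even in $\Delta$, vanishes at zero and has second derivative bounded by one.

Now assume (A3). Then $b\Var(\hat\psi_b)=\sigma_P^2+o(1)$ and $bE(\psi^\circ-\psi_P)^2=O(1/m_0)+b\beta_P^2\to0$. By \eqref{eq:tau}, $\tau^2=\sigma_P^2+o_P(1)$ and $v=1+o_P(1)$. The first relation gives the claim about $\se$. The second, with Lemma~\ref{lem:gauss}, gives $\zeta=S+o_P(1)$. With overwhelming probability no batch is clipped, so
\[
\psi_n^\dagger-\psi_P=\frac1M\sum_{j\le N}(\psi^{(2m_0+j)}-\psi_P)+\Big(1-\frac NM\Big)(\psi^\circ-\psi_P)+o_P(n^{-1/2}).
\]
The middle term is $O_P(M^{-1/2})\,o_P(b^{-1/2})=o_P(n^{-1/2})$.

In the first term, each summand is the batch mean of $\phi_P$ plus an error. These errors are IID with mean $\beta_P$ and variance $o(1/b)$, so they contribute $o_P(n^{-1/2})$. What remains is $(Mb)^{-1}$ times the sum of $\phi_P$ over $Nb$ of the observations. Since $N$ is independent of the data, $N/M\to1$ in probability and $Mb/n\to1$, this equals $\PP_n\phi_P+o_P(n^{-1/2})$.
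\end{proof}

\section{Proof of results in Section~\ref{sec:onestep}}

\begin{proof}[\bfseries Proof of Proposition~\ref{prop:sgd}]
Condition (A2) is immediate from \eqref{eq:tuning}. Write $\mu^{(t)}=\tilde\mu+\be^\top\theta_t$, so that $\theta_0=0$ and
\[
\theta_t=\{I-\gamma A_t\be(Z_t)\be(Z_t)^\top\}\theta_{t-1}+\gamma\{U_t-A_t\tilde\mu(Z_t)\}\be(Z_t).
\]
Vectors are divided into blocks, one for each cube. The vector $\be(z)$ has one nonzero block, and $|\be(z)|^2\le Ck$. The matrix $\Sigma:=E\{A\be(Z)\be(Z)^\top\}$ is block diagonal with eigenvalues in $[\kappa^2,1/\kappa]$. Everything we prove for $\hat\mu$ also holds for $\hat\omega$.

\emph{Step 1: uniform bounds.} Since $\gamma k\le\ell^{-16}$, the matrix multiplying $\theta_{t-1}$ is a contraction. Each observation therefore increases the norm of its own block by at most $C\gamma k^{1/2}$ and leaves the other blocks unchanged.

Since $b_0/k\ge\ell^{18}$, Chernoff's bound shows that, with overwhelming probability, every cube contains at most $2b_0/(\kappa k)$ of the $b_0$ observations. On that event, for all $t$,
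\begin{equation}\label{eq:sup}
\text{every block of $\theta_t$ has norm at most }C\ell^2k^{-1/2},\qquad \|\mu^{(t)}\|_\infty\le C\ell^2 .
\end{equation}
We always have $\|\mu^{(t)}\|_\infty\le Cn$. Hence $E\|\mu^{(t)}\|_\infty^2\le C\ell^4$, and $\hat\psi_b$ is polynomially bounded.

\emph{Step 2: the mean.} Let $\theta^*:=\Sigma^{-1}E[\{U-A\tilde\mu(Z)\}\be(Z)]$. Then $\be^\top\theta^*=\Pi(\mu-\tilde\mu)$, and the blocks of $\theta^*$ have norm at most $Ck^{-1/2}$. Taking expectations in the recursion gives $E\theta_t=\theta^*-(I-\gamma\Sigma)^t\theta^*$. So $\bar\mu:=E\hat\mu$ satisfies $\|\bar\mu\|_\infty\le C$ and
\[
\bar\mu-\mu=-(I-\Pi)(\mu-\tilde\mu)-\be^\top(I-\gamma\Sigma)^{b_0}\theta^* .
\]
The last term has norm at most $Ce^{-\kappa^2\ell^2}$, which is negligible.

Put $\Delta_\mu:=\hat\mu-\bar\mu$ and $\Delta_\omega:=\hat\omega-\bar\omega$. These functions are independent, have mean zero and lie in the range of $\Pi$. By \eqref{eq:dr},
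\[
\beta_P=-\langle\bar\mu-\mu,\ \bar\omega-\omega\rangle,\qquad\text{so}\qquad|\beta_P|\le\rho_1\rho_2+\negl .
\]
Since $\Delta_\mu$ and $\Delta_\omega$ are orthogonal to the range of $I-\Pi$, we also have
\begin{equation}\label{eq:rem}
\langle\hat\mu-\mu,\ \hat\omega-\omega\rangle=\langle\Delta_\mu,\Delta_\omega\rangle-\beta_P+\negl .
\end{equation}

\emph{Step 3: the random part.} Let $\xi_t$ be $\{U_t-A_t\mu^{(t-1)}(Z_t)\}\be(Z_t)$ minus its conditional mean given the past. Then
\[
\theta_{b_0}-E\theta_{b_0}=\gamma\sum_{t\le b_0}(I-\gamma\Sigma)^{b_0-t}\xi_t .
\]
The summands are martingale differences, and $E|\xi_t|^2\le Ck\ell^4$. Hence
\begin{equation}\label{eq:var}
E\|\Delta_\mu\|^2\le C\gamma^2b_0k\ell^4\le C\ell^{-10}.
\end{equation}

Write $\Delta_\omega=\be^\top\varrho$ and condition on the sample used for $\hat\omega$. Then
\[
\langle\Delta_\mu,\Delta_\omega\rangle=\gamma\sum_{t\le b_0}g_t^\top\xi_t,\qquad g_t:=(I-\gamma\Sigma)^{b_0-t}\Sigma\varrho .
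\]
Since $E\{g^\top\be(Z)\}^2\le|g|^2/\kappa$ for any fixed $g$, we have $E\{(g_t^\top\xi_t)^2\mid\varrho\}\le C\ell^4|\varrho|^2$. By \eqref{eq:var} applied to $\Delta_\omega$,
\begin{equation}\label{eq:ms}
E\langle\Delta_\mu,\Delta_\omega\rangle^2\le C\gamma^2b_0\ell^4\ell^{-10}\le C/(b\ell).
\end{equation}

For a tail bound, \eqref{eq:sup} and the block diagonal structure show that $\sup_{t,z}|g_t^\top\be(z)|\le C\ell^2$ with overwhelming probability. Multiply $\xi_t$ by the predictable indicator of $\|\mu^{(t-1)}\|_\infty\le C\ell^2$. With overwhelming probability this does not change the sum. The increments are then bounded by $C\gamma\ell^4$. Azuma's inequality gives, with overwhelming probability,
\begin{equation}\label{eq:hp}
|\langle\Delta_\mu,\Delta_\omega\rangle|\le C\gamma\ell^4b_0^{1/2}\ell\le C\ell^{15/2}b^{-1/2}.
\end{equation}

\emph{Step 4: conditions (A1) and (A3).} Let $\PP'$ be the empirical distribution of the last $b-2b_0$ observations in the batch. By \eqref{eq:dr},
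\[
\hat\psi_b-\psi_P=(\PP'-P)H(\hat\mu,\hat\omega)-\langle\hat\mu-\mu,\ \hat\omega-\omega\rangle .
\]
On the event \eqref{eq:sup} for both fits, $|H(\hat\mu,\hat\omega)|\le C\ell^4$. By Hoeffding's inequality, the first term is at most $C\ell^5b^{-1/2}$ in absolute value with overwhelming probability. Together with \eqref{eq:rem}, \eqref{eq:hp} and $n^{1/2}\beta_P\to0$, this gives the tail bound in (A1) with $L=\ell^8$.

Next,
\[
H(\hat\mu,\hat\omega)-H(\bar\mu,\bar\omega)=(V-A\bar\omega)\Delta_\mu+(U-A\bar\mu)\Delta_\omega-A\Delta_\mu\Delta_\omega .
\]
By \eqref{eq:var}, Step 1 and independence, this has second moment $O(\ell^{-6})$. Also, $H(\bar\mu,\bar\omega)-H(\mu,\omega)$ has $L_2(P)$ norm at most $C(\rho_1+\rho_2)+\negl$. Therefore $(\PP'-P)H(\hat\mu,\hat\omega)-\PP'\phi_P$ has second moment $o(1/b)$.

The same is true of $(\PP'-\PP_b)\phi_P$, because $b_0/b\to0$ and $\phi_P$ is bounded. With \eqref{eq:rem} and \eqref{eq:ms}, this proves (A3). It follows that $b\Var(\hat\psi_b)=\sigma_P^2+o(1)\ge\kappa/2$, which completes (A1).
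\end{proof}

\section{Proof of results in Section~\ref{sec:applications}}

\subsection{Upper bounds}

\begin{proof}[\bfseries Proof of Theorem~\ref{thm:holder}(a) and Theorem~\ref{thm:black}(a), (c)]
In the H\"older model, Taylor approximation on each cube gives $\rho_i\le Ck^{-s_i/d}$, and \eqref{eq:tuning} gives $k\ge cn/\ell^{69}$. In the black-box model, $\rho_i\le r_i$. In both cases, part (a) follows from Proposition~\ref{prop:sgd} and Theorem~\ref{thm:general}.

For Theorem~\ref{thm:black}(c), the scores $H(\tilde\mu,\tilde\omega)$ are IID and bounded, with variance at least $\kappa/2$. By \eqref{eq:dr}, their mean is within $r_1r_2$ of $\psi_P$. Their sample variance is at least $\kappa/4$ with overwhelming probability. On that event, the Studentized statistics centered at $\psi_P$ and at the true mean differ by at most $C\delta_n$.

\citet{bg} show that the distribution function of Student's statistic is uniformly within $C\varkappa n^{-1/2}$ of $\Phi$, where $\varkappa$ is the standardized third absolute moment. Since $\varkappa$ is bounded here, the claim follows.
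\end{proof}

\subsection{Lower bounds for all procedures}

Fix a nonzero infinitely differentiable function $B$ with values in $[-1,1]$. Let it be supported in the interior of $[0,1]^d$ and change sign under the reflection $z_1\mapsto1-z_1$. Divide $[0,1]^d$ into $k=J^d\ge n$ equal cubes with lower corners $z^{(j)}$, and put $B_j(z):=B\{J(z-z^{(j)})\}$. This $k$ is unrelated to the one in \eqref{eq:tuning}.

For signs $\lambda_j,\nu_j\in\{-1,1\}$, a real number $t$ and $\iota\in\{0,1\}$, let $Z$ be uniform and $Y$ binary. On cube $j$, set
\begin{equation}\label{eq:family}
\pi=\frac{1+\eps_2\lambda_jB_j}{2},\qquad
\mu=\frac12+t+\frac{\eps_1\lambda_j\nu_jB_j}{2(1+\eps_2\lambda_jB_j)^{\iota}} .
\end{equation}
We will only use $|t|=O(n^{-1/2})$.

For Theorem~\ref{thm:holder}, we take $\eps_i=cJ^{-s_i}$ with $c$ small. On each cube, $\mu-1/2-t$ and $\omega-2$ are $\eps_1$ and $\eps_2$ times rescaled, compactly supported functions with uniformly bounded derivatives. So the smoothness constraints hold. For Theorem~\ref{thm:black}, we take $\eps_i=r_i/4$. The constraints of $\M_B$ then hold because $n^{1/2}r_1\to\infty$. In both cases $\eps_1,\eps_2\to0$ and $\sigma_P^2\to1/2$, so all these distributions belong to the model.

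Put $\delta:=n^{1/2}\eps_1\eps_2$. As long as $k/n$ is bounded, $\delta$ has the same order as $\delta_n$, and in particular $\delta\to0$.

Let $N_j$ be the number of observations in cube $j$. The vector recording the cube of each observation, which we call the \emph{labels}, has the same law under every distribution in \eqref{eq:family}. Given the labels, the data in different cubes are independent. For distinct cubes $j_1,\dots,j_r$, the multinomial formula gives $P(N_{j_1}=i_1,\dots,N_{j_r}=i_r)\le\prod_{h}(n/k)^{i_h}/i_h!$. Hence, for any constant $C_1\ge1$ and $i\in\{1,2\}$, there is a constant $C$ not depending on $k$, $n$ or $r$ such that
\begin{equation}\label{eq:counts}
E\prod_{h=1}^rC_1^{N_{j_h}}1\{N_{j_h}\ge i\}\le\{C(n/k)^i\}^r .
\end{equation}

Let $m_j^{\pm}$ be the conditional density of the data in cube $j$ when $\nu_j=\pm1$, averaged over a uniform sign $\lambda_j$. Define $T_j:=(m_j^+-m_j^-)/(m_j^++m_j^-)$.

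\begin{lemma}\label{lem:cell}
For $n$ large enough, $|T_j|\le40^{N_j}\eps_1\eps_2\,1\{N_j\ge1+\iota\}$.
\end{lemma}

\begin{proof}
Consider the density of one observation in cube $j$, relative to the uniform law on the cube and counting measure. It equals $(1-\eps_2\lambda_jB_j)/2$ when $A=0$. When $A=1$ and $Y=y$, it equals
\[
(1+\eps_2\lambda_jB_j)\Big\{\frac14+\frac{(2y-1)t}{2}\Big\}+\frac{(2y-1)\eps_1\lambda_j\nu_jB_j}{4}(1+\eps_2\lambda_jB_j)^{1-\iota}.
\]
It is thus at least $1/10$ and has the form $f_0+\lambda_jf_1+\lambda_j\nu_jf_2+\nu_jf_3$. The functions $f_i$ do not depend on the signs, and they satisfy $|f_0|\le1$, $|f_1|\le\eps_2$, $|f_2|\le\eps_1$ and $|f_3|\le\eps_1\eps_2$. If $\iota=1$, then $f_3=0$.

Expand the product over the $N_j$ observations into $4^{N_j}$ terms. A term contributes to $m_j^+-m_j^-$ only if it is even in $\lambda_j$ and odd in $\nu_j$. Such a term contains a factor $f_3$, or else contains both a factor $f_1$ and a factor $f_2$. No nonzero term of this kind exists if $N_j<1+\iota$. So $|m_j^+-m_j^-|\le2\cdot4^{N_j}\eps_1\eps_2\,1\{N_j\ge1+\iota\}$, while $m_j^\pm\ge10^{-N_j}$.
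\end{proof}

\begin{proof}[\bfseries Proof of the one-sided bounds in Theorems~\ref{thm:holder}(b) and~\ref{thm:black}(b)]
Take $\iota=1$, and let all the $\nu_j$ equal a common sign $\nu$. Write $P_{t,\lambda,\nu}$ for the law of the sample, and $Q_{t,\nu}$ for its average over independent uniform signs $\lambda_j$. By the antisymmetry of $B$, the parameter does not depend on $\lambda$:
\[
\psi=\frac12+t-\nu\Delta,\qquad \Delta:=\frac{\eps_1\eps_2}{2}\int\frac{B^2}{1-\eps_2^2B^2}.
\]
Note that $c\eps_1\eps_2\le\Delta\le n^{-1/2}$.

The squared Hellinger distance between $m_j^+$ and $m_j^-$ is at most $\int T_j^2(m_j^++m_j^-)\le2\sup T_j^2$. Squared Hellinger distance is subadditive over independent cubes. Lemma~\ref{lem:cell} and \eqref{eq:counts} therefore give
\[
\TV(Q_{t,+},Q_{t,-})\le\{Ck\eps_1^2\eps_2^2(n/k)^2\}^{1/2}=C_2\delta(n/k)^{1/2}.
\]
Let $e:=\err(\lo)$. Then $Q_{t,+}(\lo\le1/2+t-\Delta)\ge1-\alpha-e$ and $Q_{t,-}(\lo\le1/2+t+\Delta)\le1-\alpha+e$. Hence
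\begin{equation}\label{eq:window}
Q_{t,+}\big(t-\Delta<\lo-1/2\le t+\Delta\big)\le2e+C_2\delta(n/k)^{1/2}.
\end{equation}
We now show that the left side is at least of order $\delta$ on average over $t$.

Since $\lo$ is a root-$n$ bound, there is a constant $D$ such that $|\lo-\psi_P|\le Dn^{-1/2}$ with probability at least $1/2$ under every $P\in\M$. Put $t_n:=(D+2)n^{-1/2}$. Fix $\lambda$, and let $\mathcal L_t$ be the likelihood ratio of $P_{t,\lambda,+}$ to $P_{0,\lambda,+}$.

The density of one observation is affine in $t$ and bounded below. So $\log\mathcal L_t$ is concave in $t$, and $E(-\log\mathcal L_{\pm t_n})\le Cnt_n^2$ under $P_{0,\lambda,+}$. Also $E(\log\mathcal L_t)_+\le E\mathcal L_t=1$. Apply Markov's inequality to the negative part of $\log\mathcal L_t$ at the two endpoints, and use concavity. This gives a constant $c_2>0$, depending only on $D$, such that $\min_{|t|\le t_n}\mathcal L_t\ge c_2$ with $P_{0,\lambda,+}$-probability at least $3/4$.

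With probability at least $1/4$, both this event and $|\lo-1/2|\le(D+1)n^{-1/2}$ occur. In that case, the values of $t$ for which the event in \eqref{eq:window} holds form an interval of length $2\Delta$ inside $[-t_n,t_n]$. By Fubini's theorem,
\[
\int_{-t_n}^{t_n}P_{t,\lambda,+}\big(t-\Delta<\lo-1/2\le t+\Delta\big)\,dt\ge c_2\Delta/2 .
\]
Averaging over $\lambda$ and using \eqref{eq:window}, we obtain
\[
2e+C_2\delta(n/k)^{1/2}\ge c_2\Delta/(4t_n)\ge c_3\delta .
\]
Neither $C_2$ nor $c_3$ depends on $k/n$. Choose $J=\lceil(K_0n)^{1/d}\rceil$, where the constant $K_0\ge1$ is so large that $C_2K_0^{-1/2}\le c_3/2$. Then $e\ge c_3\delta/4$.
\end{proof}

\begin{proof}[\bfseries Proof of the two-sided bounds in Theorems~\ref{thm:holder}(b) and~\ref{thm:black}(b)]
Take $\iota=0$, $t=0$ and $J=\lceil n^{1/d}\rceil$. Every distribution in \eqref{eq:family} now has $\psi=1/2$. Let $Q_\rho$ be the mixture in which all signs are independent, the $\lambda_j$ are uniform and the $\nu_j$ have mean $\rho\in[-1,1]$. Below, expectations are under $Q_0$. We have
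\[
\frac{dQ_\rho}{dQ_0}=\prod_j(1+\rho T_j)=\sum_{r=0}^k\rho^r\es_r,\qquad \es_r:=\es_r(T_1,\dots,T_k).
\]
Given the labels, the $T_j$ are independent with mean zero, so the $\es_r$ are orthogonal. By Lemma~\ref{lem:cell} and \eqref{eq:counts},
\begin{equation}\label{eq:er}
E\es_r^2\le\binom kr(C\eps_1^2\eps_2^2n/k)^r\le(C\delta^2)^r/r! .
\end{equation}

Let $\chi:=1\{1/2\in I_n\}$ and $F(\rho):=Q_\rho(\chi=1)$. Each value of $F$ is within $\err(I_n)$ of $1-\alpha$. By \eqref{eq:er},
\begin{equation}\label{eq:second}
4\,\err(I_n)\ge|F(1)+F(-1)-2F(0)|\ge2|E\chi\es_2|-C\delta^4 .
\end{equation}
It remains to show that $|E\chi\es_2|\ge c\delta^2$.

Put $\bar\phi(X):=2^{1/2}A(2Y-1)$ and $S_n:=n^{1/2}\PP_n\bar\phi$. Given that $Z$ lies in cube $j$, the mean of $\bar\phi$ is $\nu_jc_B\eps_1\eps_2$, where $c_B:=2^{-1/2}\int B^2$. Hence $n^{1/2}|P\bar\phi|\le\delta\to0$ for every $P$ in the family. Moreover, $\phi_P/\sigma_P-\bar\phi\to0$ uniformly. Thus $S_n=n^{1/2}\PP_n\phi_P/\sigma_P+o_P(1)$, and $S_n$ converges in law under $Q_0$ to a standard normal variable $G$. Since $I_n$ is efficient, $\chi-1\{|S_n|\le z\}\to0$ in probability, where $z:=z_{1-\alpha/2}$.

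Fix $\eta>0$, and choose a smooth compactly supported function $h$ with $E[h(G)-1\{|G|\le z\}]^2\le\eta^2$. By \eqref{eq:er} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:smooth}
|E\chi\es_2-Eh(S_n)\es_2|\le C\{\eta+o(1)\}\delta^2,
\end{equation}
where $C$ does not depend on $h$.

Let $w_j$ be the contribution of cube $j$ to $S_n$, so that $|w_j|\le2N_jn^{-1/2}$. Write $E'$ for expectation given the labels. By the definition of $T_j$,
\[
E'(w_jT_j)=\frac12\int w_j(m_j^+-m_j^-)=c_B\eps_1\eps_2N_jn^{-1/2}.
\]
For $j<l$, put $S':=S_n-w_j-w_l$. Taylor's theorem gives
\[
h(S_n)=h(S'+w_j)+h(S'+w_l)-h(S')+h''(S')w_jw_l+O\{|w_jw_l|(|w_j|+|w_l|)\}.
\]
Each of the first three terms is free of the data in at least one of the two cubes. Their products with $T_jT_l$ therefore have conditional mean zero. Using Lemma~\ref{lem:cell} and $|h''(S')-h''(S_n)|=O(|w_j|+|w_l|)$, we find
\[
E'\{h(S_n)T_jT_l\}=\frac{c_B^2\eps_1^2\eps_2^2N_jN_l}{n}E'h''(S_n)+O\big(\eps_1^2\eps_2^2n^{-3/2}C^{N_j+N_l}1\{N_j,N_l\ge1\}\big).
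\]
Sum over $j<l$ and take expectations. By \eqref{eq:counts}, the error terms total $O(\delta^2n^{-1/2})$. Since $\sum_{j<l}N_jN_l=(n^2-\sum_jN_j^2)/2$ and $E\sum_jN_j^2\le2n$, we obtain
\[
Eh(S_n)\es_2=\tfrac12c_B^2\delta^2\{Eh''(G)+o(1)\}.
\]
Gaussian integration by parts gives $Eh''(G)=E\{h(G)(G^2-1)\}$, which is within $2^{1/2}\eta$ of $-2z\varphi(z)$. For $\eta$ small enough, \eqref{eq:smooth} now yields $|E\chi\es_2|\ge c\delta^2$. The result follows from \eqref{eq:second} because $\delta\to0$.
\end{proof}

\subsection{Lower bound for fixed nuisance estimators}

We use the Kolmogorov--Rogozin inequality \citep{rogozin}. Let $\mathcal Q(\xi,t):=\sup_xP(x\le\xi\le x+t)$. The inequality states that, for independent $\xi_j$ and $0<h\le t$,
\[
\mathcal Q\Big(\sum_j\xi_j,\ t\Big)\le C\,\frac th\Big[\sum_j\{1-\mathcal Q(\xi_j,h)\}\Big]^{-1/2},
\]
where $C$ is an absolute constant.

\begin{proof}[\bfseries Proof of Theorem~\ref{thm:fixed}]
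Take $J=\lceil n^{1/(2s+d)}\rceil$, $k=J^d$ and $\eps=c_4J^{-s}$, with $c_4$ small. Let $\lambda_j,\lambda_j'$ be independent uniform signs, and let $B_j$ be as above. Take $Y$ binary, and on cube $j$ set
\[
\mu=1/2+\eps\lambda_jB_j,\qquad \omega=2+\eps\lambda_j'B_j .
\]
Let $Z$ have density $\omega/2$. These distributions belong to $\M(s_1,s_2)$, and under each of them $\langle f_1,f_2\rangle=\frac12\int f_1f_2$.

The density of an observation is $(\omega-1)/2$ when $A=0$, and $\mu^y(1-\mu)^{1-y}/2$ when $A=1$ and $Y=y$. The likelihood therefore factorizes over the $2k$ signs. Hence the signs are independent given $\mathcal T$, in which we include any randomization used by the learners.

Changing one sign changes the law of $\mathcal T$ by at most $C(n\eps^2/k)^{1/2}\le Cc_4$ in total variation, by the usual Hellinger bound. For $c_4$ small, the posterior mean of each sign therefore has expected absolute value at most $1/16$. Call a cube \emph{good} if the posterior means of both its signs lie in $[-1/2,1/2]$. Each cube is good with probability at least $3/4$. So with probability at least $1/2$, at least $k/2$ cubes are good. In a good cube, each of the four sign patterns has posterior probability at least $1/16$.

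By \eqref{eq:dr}, $\psi_P-\theta_n=\sum_jR_j$, where $R_j$ is the integral of $\frac12(\hat\mu-\mu)(\hat\omega-\omega)$ over cube $j$. Given $\mathcal T$, the $R_j$ are independent. Regarding $R_j$ as a function of $(\lambda_j,\lambda_j')$, we have
\[
R_j(1,1)-R_j(1,-1)-R_j(-1,1)+R_j(-1,-1)=4h,\qquad h:=\frac{\eps^2}{2k}\int B^2,
\]
whatever the fits may be. Two of these four values differ by at least $2h$. So in a good cube, the posterior law of $R_j$ satisfies $\mathcal Q(R_j,h)\le15/16$.

Apply the Kolmogorov--Rogozin inequality with $t=2c_5hk^{1/2}$ and $c_5$ small. When at least $k/2$ cubes are good, it shows that $|\psi_P-\theta_n|>c_5hk^{1/2}$ with posterior probability at least $1/2$. This event thus has unconditional probability at least $1/4$.

Finally, $nh^2k$ has order $n\eps^4/k$, and hence order $n^{-2s/(2s+d)}$. Apply (B1) with $x=n^{1/2}(\psi_P-\theta_n)$, and average over $\mathcal T$ and the signs. The average coverage is at most
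\[
1-\alpha-c\,n^{-2s/(2s+d)}+C_1/n .
\]
Since $2s/(2s+d)<1$, the last term is of smaller order. Some distribution in the family has coverage no larger than the average, which completes the proof.
\end{proof}

\end{document}
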